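\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lmax}{\lambda_{\max}}
\renewcommand{\emptyset}{\varnothing}

\title{Sampling $k$-edge-connected spanning subgraphs,\\
with applications to network reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

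\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge 2$, we give an FPRAS for the probability that a network with
independent edge failures remains $k$-edge-connected. It works on all graphs with $m$
edges whenever the failure probabilities are at most $c_k/\log^2 m$. The algorithm rests
on a sampler for $k$-edge-connected spanning subgraphs. We also show that approximation is
NP-hard when the failure probability $p$ satisfies $p/(1-p)\ge C/k$, for an absolute
constant $C$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $m\ge 2$ edges, possibly parallel, and suppose that each
edge $e$ fails independently with probability $p_e\in[0,1)$. For an integer $k\ge 1$, let
$\Omega$ be the family of sets $S\subseteq E$ such that $(V,E\setminus S)$ is
$k$-edge-connected. The \emph{$k$-edge-connected reliability} of the network is
\[
  \Rel_k(G,\bp):=\sum_{S\in\Omega}\ \prod_{e\in S}p_e\prod_{e\notin S}(1-p_e).
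\]
This is the probability that the surviving network can tolerate any $k-1$ further
failures. Conditioned on that event, the failed edges have the distribution
\begin{equation}\label{eq:mu}
  \forall S\in\Omega,\qquad \mu(S)\propto\prod_{e\in S}\lambda_e,
  \qquad\text{where }\lambda_e:=\frac{p_e}{1-p_e}.
\end{equation}

The case $k=1$ is all-terminal reliability, which is \#P-hard to compute exactly
\cite{Jer81,PB83}. Karger \cite{Kar99} gave a fully polynomial-time randomized
approximation scheme (FPRAS) for $1-\Rel_k$, for every fixed $k$. This does not yield a
relative approximation of $\Rel_k$, which is often exponentially small. An FPRAS for
$\Rel_1$ came two decades later, from Guo and Jerrum \cite{GJ19}. When $k=1$, the family
$\Omega$ consists of the independent sets of a matroid, so the theory of log-concave
polynomials \cite{ALOV19} applies as well. More recently, approximation schemes have been
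found for two-terminal reliability \cite{FFG26} and for common bases of two matroids
\cite{Ope26,CL26}.

This paper is about $\Rel_k$ for $k\ge2$, where the matroid structure is lost. As far as
we know, the only previous guarantee valid on all graphs is that of direct simulation,
which is efficient when $p_{\max}:=\max_e p_e$ is $O((\log m)/m)$.

A natural tool is the mixing criterion of Chen, Chen, Chen, Yin, and Zhang
\cite{CCCYZ25} for downward closed families. Say that two edges \emph{conflict} if either
one may fail, but not both. The criterion asks, roughly, that $p_{\max}$ be smaller than
the inverse of the absolute value of the least eigenvalue of every conflict graph that can
arise. For $k=1$ these graphs are disjoint unions of cliques. For $k\ge 2$, take a path
with $k$ parallel edges between consecutive vertices, and join its two ends by one more
edge. The conflict graph then contains an induced star with $(m-1)/k$ leaves, so the
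criterion cannot go beyond $p_{\max}=O(m^{-1/2})$.

Our sampler needs the failure probabilities to be only polylogarithmically small, and it
makes no assumption on the degrees or on the cut structure of the graph.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there are a constant $c_k>0$ and an algorithm with the following
guarantee. Given a $k$-edge-connected graph $G$ with $m$ edges, failure probabilities with
$p_{\max}\le c_k/\log^2 m$, and $\eps\in(0,1)$, it outputs a random $S\in\Omega$ whose law
is within total variation distance $\eps$ of $\mu$. Its running time is
$m^{1+o(1)}(m+\log(1/\eps))$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:algo}. The algorithm is a single-edge
Markov chain that rejects every failure which would destroy $k$-edge-connectivity, and we
show that its relaxation time is at most $2m$. The analysis uses the discrete Bochner
identity \cite{BCDP06,KKO13}. G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller
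\cite{GJMPPS26} showed that this method recovers the criterion of \cite{CCCYZ25}. We use
the second-order term of the identity to pay for the stars. A leaf of a large star quickly
stops being one, because another leaf fails or because a failed edge across its cut is
repaired. Most of the work is to show that these two moves do not send too much weight to
any one state.

The sampler gives an approximation scheme in the usual way \cite{JVV86}.

\begin{corollary}\label{cor:fpras}
For every $k\ge2$, there is an FPRAS for $\Rel_k(G,\bp)$ on all instances with
$p_{\max}\le c_k/\log^2m$.
\end{corollary}

\begin{proof}
If $G$ is not $k$-edge-connected, the answer is $0$. Otherwise
$\Rel_k(G,\bp)=\mu(\emptyset)^{-1}\prod_e(1-p_e)$. Writing $E=\{e_1,\dots,e_m\}$, we have
\[
  \mu(\emptyset)=\prod_{i=1}^m\mu\bigl(e_i\notin S\mid e_1,\dots,e_{i-1}\notin S\bigr).
\]
Conditioning on $e\notin S$ is the same as setting $p_e=0$, so Theorem~\ref{thm:main}
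applies to each conditional distribution. As $\Omega$ is downward closed, each factor is
at least $1-p_{\max}\ge1/2$. Hence $O(m^2\eps^{-2}\log m)$ samples per factor estimate all
the factors within relative error $\eps/(3m)$, with probability at least $3/4$.
\end{proof}

Unlike for $k=1$, some restriction on the failure probabilities is necessary. For $p$
close to $1$ this is expected, since finding a smallest $2$-edge-connected spanning
subgraph is NP-hard. We show that hardness already sets in at $p=O(1/k)$.

\begin{theorem}\label{thm:hard}
There is an absolute constant $C$ such that the following holds for every $k\ge2$ and
every rational $p\in(0,1)$ with $p/(1-p)\ge C/k$. It is NP-hard to approximate $\Rel_k$
within a factor of $2^{\Omega(m/k^2)}$, even if all edges fail with probability $p$. In
particular, for each $k\ge C$, the number of $k$-edge-connected spanning subgraphs of a
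multigraph has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

The proof of Theorem~\ref{thm:hard} is in Section~\ref{sec:hard}.

\begin{remark}
The two theorems do not meet. We do not know whether, for fixed $k$, there is an FPRAS for
all sufficiently small \emph{constant} failure probabilities. Also, our $c_k$ comes from
Ramsey's theorem and is very small.
\end{remark}

\section{Preliminaries}

From now on $k\ge2$ is fixed. In this section and the next, the constants in $O(\cdot)$
depend only on $k$. We write $\lmax:=\max_e\lambda_e$ and
$\lambda(F):=\sum_{e\in F}\lambda_e$, and we use $S+e$ and $S-e$ for adding and removing
one element.

\subsection{Cuts}

We identify a spanning subgraph $H$ with its edge set. An edge is \emph{inside},
\emph{crosses}, or is \emph{outside} a set $X\subseteq V$ if it has two, one, or no ends
in $X$, respectively. Let $\delta_H(X)$ be the set of edges of $H$ crossing $X$, let
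$d_H(X):=|\delta_H(X)|$, and let $d_H(X,X')$ count the edges between disjoint sets $X$ and
$X'$. We drop $H$ when it is clear. For all $A,B\subseteq V$,
\begin{align}
 d(A)+d(B)&=d(A\cap B)+d(A\cup B)+2d(A\setminus B,\,B\setminus A),\label{eq:sub}\\
 d(A)+d(B)&=d(A\setminus B)+d(B\setminus A)+2d(A\cap B,\,V\setminus(A\cup B)),\label{eq:posi}\\
 d(A)&=d(A\cap B)+d(A\setminus B)-2d(A\cap B,\,A\setminus B).\label{eq:par}
\end{align}
If $H$ is $k$-edge-connected and $\emptyset\ne X\ne V$, then each component of $H[X]$
contributes at least $k$ to $d(X)$. Since $k+1<2k$, we get the following fact, which is
false for $k=1$.

\begin{fact}\label{fact:conn}
If $H$ is $k$-edge-connected, $\emptyset\ne X\ne V$, and $d(X)\le k+1$, then $H[X]$ and
$H[V\setminus X]$ are connected.
\end{fact}

\subsection{Anti-isolation}

We need the anti-isolation lemma from the theory of important separators; see \cite{PW18}
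and \cite[Lemma 2.3]{HSW25}. It is stated there for digraphs. The version below follows by
bidirecting the graph and taking the arcs that leave $X_i$ as the $i$-th deleted set.

\begin{lemma}\label{lem:anti}
Let $X_1,\dots,X_N$ be vertex sets of a graph that have a common vertex, induce connected
subgraphs, and satisfy $d(X_i)\le\ell$. If each $X_i$ contains a vertex that lies in no
other $X_j$, then $N\le 2^{O(\ell)}$.
\end{lemma}

\subsection{The single-edge chain}

Assume that $G$ is $k$-edge-connected and that $\lmax\le1/2$. An edge $e$ of a
$k$-edge-connected graph $H$ is \emph{removable} if $H-e$ is $k$-edge-connected.
Equivalently, $d_H(X)\ge k+1$ for every $X$ that $e$ crosses. Two distinct removable edges
\emph{conflict} if deleting both destroys $k$-edge-connectivity. Equivalently, both cross
some $X$ with $d_H(X)=k+1$. For $S\in\Omega$, let $R(S)$ be the set of removable edges of
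$E\setminus S$. For $e,f\in R(S)$, write $e\approx f$ if they are equal or conflict.

\begin{definition}\label{def:chain}
One step of the chain $P$ from a state $S\in\Omega$ is as follows:
\begin{enumerate}
\item pick $e\in E$ uniformly at random;
\item if $e\in S$, move to $S-e$;
\item otherwise, propose $S+e$ with probability $\lambda_e$, and accept if $e\in R(S)$.
\end{enumerate}
\end{definition}

The chain is reversible for $\mu$ and irreducible on the support of $\mu$. Let
$L:=m(P-I)$. Fix $\varphi:\Omega\to\mathbb{R}$ and put $g_e(S):=\varphi(S+e)-\varphi(S)$
for $e\in R(S)$, so that
\[
 L\varphi(S)=\sum_{e\in R(S)}\lambda_eg_e(S)-\sum_{e\in S}g_e(S-e).
\]
For each edge $f$, define
\begin{align*}
 \cE_f&:=\sum_{S:\,f\in R(S)}\mu(S)\,g_f(S)^2,\\
 \cD_f&:=\sum_{S:\,f\in R(S)}\mu(S)\sum_{h\in R(S+f)}\lambda_h\bigl(g_f(S+h)-g_f(S)\bigr)^2.
\end{align*}
Let $\cE:=\sum_f\lambda_f\cE_f$ and $\cD:=\sum_f\lambda_f\cD_f$. Then
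$\cE=-\langle\varphi,L\varphi\rangle_\mu$ is the Dirichlet form. The next lemma is the
Bochner identity \cite{BCDP06,KKO13,GJMPPS26} in our setting, and we include its short
proof.

\begin{lemma}\label{lem:bochner}
Let $Q(S):=\sum_{e\approx f}\lambda_e\lambda_fg_e(S)g_f(S)$, where the sum is over ordered
pairs in $R(S)$. Then
\[
 \|L\varphi\|_\mu^2=\cE+\cD+\sum_{S\in\Omega}\mu(S)Q(S).
\]
\end{lemma}

\begin{proof}
By reversibility,
\[
 \|L\varphi\|_\mu^2=\sum_S\mu(S)\sum_{e\in R(S)}\lambda_eg_e(S)
 \bigl(L\varphi(S)-L\varphi(S+e)\bigr).
\]
With $\Delta_{ef}(S):=g_e(S+f)-g_e(S)=g_f(S+e)-g_f(S)$, the last factor equals
\[
 g_e(S)+\sum_{f\approx e}\lambda_fg_f(S)
 -\sum_{f\in R(S+e)}\lambda_f\Delta_{ef}(S)+\sum_{f\in S}\Delta_{ef}(S-f).
\]
The first two terms give $\cE$ and $\sum_S\mu(S)Q(S)$. In the fourth, rename $S-f$ as $S$
and use $\mu(S+f)=\lambda_f\mu(S)$. The last two terms then give
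$\sum\mu(S)\lambda_e\lambda_f\,(g_e(S+f)-g_e(S))\Delta_{ef}(S)=\cD$.
\end{proof}

\section{Our algorithm}\label{sec:algo}

The algorithm runs $P$ from the empty set. To bound its spectral gap, we show that the
last term in Lemma~\ref{lem:bochner} is at least $-\cE/2-\cD$.
Section~\ref{sec:conflict} decomposes the conflict graph into cliques, stars, and a part
of bounded degree. Section~\ref{sec:failed} studies the failed edges that cross a small
cut, and Section~\ref{sec:weighted} derives two weighted inequalities from this. We
combine them and prove Theorem~\ref{thm:main} in Section~\ref{sec:gap}. Throughout, we fix
an arbitrary root $r\in V$.

\subsection{The conflict graph}\label{sec:conflict}

Let $H$ be $k$-edge-connected and let $f=uv$ be removable. Every set $X$ with $u\in X$ and
$v,r\notin X$ has $d(X)\ge k+1$. By \eqref{eq:sub}, those with $d(X)=k+1$ are closed under
union. If there is one, we call the largest a \emph{top set} of $f$ and denote it by
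$Y_H(f,u)$. A removable edge $e\ne f$ that crosses a top set of $f$ is a \emph{parent} of
$f$, and $f$ is a \emph{child} of $e$. An edge conflicts with its parents. It has at most
$2k$ parents, but it may have many children.

\begin{lemma}\label{lem:cross}
Let $A,B\subseteq V-r$ satisfy $d(A)=d(B)=k+1$, and suppose that each of $A\setminus B$
and $B\setminus A$ is crossed by a removable edge. Then
$d(A\setminus B)=d(B\setminus A)=k+1$, no edge joins $A\cap B$ to
$V\setminus(A\cup B)$, and $d(A\cap B)$ is even. If $A\cap B$ is also crossed by a
removable edge, then $d(A\cap B)$ equals $k+1$ for odd $k$, and $k+2$ for even $k$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:posi}, and the parity then follows from
\eqref{eq:par}. Since $r\notin A\cup B$, we have $d(A\cup B)\ge k$, so \eqref{eq:sub}
gives $d(A\cap B)\le k+2$. This implies the last claim.
\end{proof}

The next lemma is in the spirit of the cactus model for minimum and minimum${}+1$ cuts
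\cite{DN95}. We prove what we need directly.

\begin{lemma}\label{lem:blocks}
The removable edges of $H$ can be partitioned into \emph{blocks}, which are singletons
when $k$ is even, such that:
\begin{enumerate}
\item[(a)] any two edges in the same block conflict;
\item[(b)] a parent of $f$ that is not in the block of $f$ is a parent of every edge in
that block;
\item[(c)] apart from its block, its parents, and its children, each edge conflicts with
$O(1)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a conflicting pair $e=xy$, $f=uv$ \emph{unrelated} if neither is a parent of the
other. Such a pair crosses a set $X\not\ni r$ with $d(X)=k+1$, say with $x,u\in X$. The
top sets $A:=Y_H(f,u)$ and $B:=Y_H(e,x)$ contain $X$. As the pair is unrelated, $e$ is
inside $A$ and $f$ is inside $B$. So $e$ crosses $A\setminus B$ and $A\cap B$, while $f$
crosses $B\setminus A$. Thus all of Lemma~\ref{lem:cross} applies to $A$ and $B$.

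\medskip\noindent\emph{Even $k$.}
Only (c) needs a proof. Fix $f$ and $u$, and hence $A$. For each $e$ as above, put
$M_e:=A\setminus B$. Then $d(M_e)=k+1$, the edge $e$ crosses $M_e$, and $f$ is outside
$M_e$. Since $d(A\cap B)=k+2$, equation \eqref{eq:par} shows that exactly $k/2+1<k+1$
edges join $M_e$ to $A\cap B$. So some edge of $\delta(A)$ has an end in $M_e$. Assign one
such edge to $e$.

Let $e\ne e'$ be assigned the same edge. We claim that $e$ crosses $M_{e'}$ or $e'$
crosses $M_e$. Suppose first that $e$ is inside $M_{e'}$, and let $X$ be the set above for
the pair $e,f$. Then $e$ crosses $X\cap M_{e'}$ and $M_{e'}\setminus X$, while $f$ crosses
$X\setminus M_{e'}$ and $X\cup M_{e'}$. Lemma~\ref{lem:cross} gives
$d(X\cap M_{e'})=k+2$. Hence $d(X\cup M_{e'})\le k$, which is impossible as $f$ is
removable. Likewise, $e'$ is not inside $M_e$. So if the claim fails, then $e$ crosses
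$M_e\setminus M_{e'}$ and $e'$ crosses $M_{e'}\setminus M_e$. But the assigned edge joins
$M_e\cap M_{e'}$ to $V\setminus A$, contradicting Lemma~\ref{lem:cross}.

Each $M_e$ is crossed by $k$ edges other than $e$. By the claim, at most $2k+1$ edges are
assigned the same edge. So $f$ is in at most $2(k+1)(2k+1)$ unrelated pairs.

\medskip\noindent\emph{Odd $k$.}
If $f$ has two top sets $Y_1,Y_2$, then they are disjoint. Indeed, $f$ joins
$Y_1\setminus Y_2$ to $Y_2\setminus Y_1$. So $d(Y_1\cap Y_2)$ is even by
Lemma~\ref{lem:cross} and at most $k$ by \eqref{eq:sub}, hence smaller than $k$. For such
an edge, put $U(f):=Y_1\cup Y_2$. Edges with the same set $U(f)$ form a block, and every
other edge is a block by itself.

For (a), let $U(e)=U(f)$. We may assume that neither edge crosses a top set of the other.
Then $e$ is inside a top set $A'$ of $f$, and $f$ is inside a top set $B'$ of $e$. Thus
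$e$ crosses $A'\setminus B'$, $f$ crosses $B'\setminus A'$, and both cross $A'\cap B'$.
Lemma~\ref{lem:cross} gives $d(A'\cap B')=k+1$, so they conflict.

For (b), we may assume that $f$ has two top sets $Y_1,Y_2$. Let $e$ be a parent of $f$. If
$e$ joins $Y_1$ to $Y_2$, then $e$ has top sets containing $Y_1$ and $Y_2$, respectively.
These are disjoint, so $f$ crosses both, and by maximality they equal $Y_1$ and $Y_2$.
Then $e$ is in the block of $f$. Otherwise $e$ crosses $U(f)$, and so it crosses a top set
of every edge in the block.

For (c), we show that an unrelated pair lies in one block. Use the notation of the first
paragraph. The set $B\setminus A$ contains $v$ but not $u$, and $d(B\setminus A)=k+1$. So
$Y':=Y_H(f,v)$ exists and contains it. As $Y'$ is disjoint from $A$, we have
$B\cap Y'=B\setminus A$, and hence $d(B\cup Y')\le k+1$. The set $B\cup Y'$ avoids $r$ and
$y\in A\setminus B$, so $Y'\subseteq B$ by the maximality of $B$. Therefore
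$U(f)=A\cup B$, and by symmetry $U(e)=A\cup B$.
\end{proof}

\subsection{Failed edges across a small cut}\label{sec:failed}

A cut with few surviving edges may be crossed by many failed ones. Given an edge $uv$ of
the cut, we would like to repair one of these failed edges in such a way that the repaired
edge can be recovered, up to $O(1)$ choices, from the new graph and from $u,v$. The
following definition singles out edges for which this works.

\begin{definition}\label{def:visible}
Let $K$ be $k$-edge-connected, and let $Y\subseteq V-r$ satisfy $d_K(Y)=k$.
\begin{itemize}
\item A vertex $v\notin Y$ is \emph{exposed} if $d_K(Z)\ge k+1$ for every $Z\supsetneq Y$
with $v,r\notin Z$.
\item A \emph{screen} is a set $Z\supsetneq Y$ with $r\notin Z$ and $d_K(Z)=k+1$. When
$k=2$, we also require that some edge of $\delta_K(Z)$ lies in no $2$-edge cut of the
contracted graph $K/Y$.
\item A vertex $w\notin Y$ is \emph{visible} from $v$ if no screen contains $w$ and avoids
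$v$.
\end{itemize}
\end{definition}

All three notions depend on $K$ only through $K/Y$. We first show that visible edges can
be recovered.

\begin{lemma}\label{lem:recover}
Let $J$ be $k$-edge-connected and let $u,v\in V$. Call a removable edge $h$ of $J$ a
\emph{candidate} if it crosses a set $Y_h$ such that:
\begin{itemize}
\item $u\in Y_h$, $\;v,r\notin Y_h$, and $d_J(Y_h)=k+1$;
\item with respect to $(J-h,Y_h)$, the vertex $v$ is exposed, and the end of $h$ not in
$Y_h$ is visible from $v$.
\end{itemize}
Then there are $O(1)$ candidates.
\end{lemma}

\begin{proof}
Fix one set $Y_h$ for each candidate. Join two candidates if one crosses the set of the
other, or if $k=2$ and they conflict in $J$. By Lemma~\ref{lem:blocks}, any $N$ candidates
span $O(N)$ joined pairs. By Tur\'an's theorem, it therefore suffices to bound the size of
a family with no joined pair.

Let $h\ne h'$ belong to such a family, and suppose that $h$ is inside $Y_{h'}$. Then $h$
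crosses $Y_h\cap Y_{h'}$, so $d_J(Y_h\cap Y_{h'})\ge k+1$. The set $Z:=Y_h\cup Y_{h'}$
contains both ends of $h$ and avoids $v$ and $r$. As $v$ is exposed,
$d_J(Z)=d_{J-h}(Z)\ge k+1$. By \eqref{eq:sub}, both inequalities are equalities.

If $k\ge3$, then $Z$ is a screen for $(J-h,Y_h)$. If $k=2$, then $h$ and $h'$ do not
conflict, so $h'$ does not cross $Y_h\cap Y_{h'}$. Since $h'$ crosses $Y_{h'}$ but not
$Y_h$, it must be outside $Y_h$, and so it crosses $Z$. Moreover $h'$ is removable in
$J-h$, so $Z$ is again a screen. In both cases this contradicts visibility.

Hence every $h$ in the family is outside all the other sets $Y_{h'}$, and its end in $Y_h$
lies in none of them. The sets contain $u$ and are connected by Fact~\ref{fact:conn}, so
Lemma~\ref{lem:anti} finishes the proof.
\end{proof}

Next we show that visibility is common.

\begin{lemma}\label{lem:ramsey}
There is a constant $\alpha=\alpha(k)$ such that, in the setting of
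Definition~\ref{def:visible}, every sequence $v_1,\dots,v_\alpha$ of exposed vertices has
indices $i\ne j$ for which $v_j$ is visible from $v_i$.
\end{lemma}

\begin{proof}
Suppose that there are no such indices. By Fact~\ref{fact:conn}, every screen contains one
of the at most $k$ neighbours of $Y$ in $K$. Fix an index $i$ and a neighbour $z$. As
$v_i$ is exposed, every set $Z\supseteq Y+z$ avoiding $v_i$ and $r$ has $d(Z)\ge k+1$. So
those with $d(Z)=k+1$ are closed under union. Let $Z_i^z$ be the largest one, or the empty
set if there is none.

For $i<j$, choose a screen $W_{ij}$ that contains $v_j$ and avoids $v_i$, and a neighbour
$z_{ij}\in W_{ij}$ of $Y$. Colour the pair $\{i,j\}$ by $z_{ij}$, together with the truth
values of $v_j\in Z_i^z$ and $v_i\in Z_j^z$ for all $z$. There are at most $k4^k$ colours.
By Ramsey's theorem, it suffices to bound the length $N$ of a monochromatic subsequence,
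which we rename $v_1,\dots,v_N$.

Let $z$ be the common value of $z_{ij}$, and put $A_i:=Z_i^z$. Then
$v_j\in W_{ij}\subseteq A_i$ for all $j>i$. Since $v_1$ is not visible from $v_2$, there
is also a neighbour $z'$ such that $B_i:=Z_i^{z'}$ contains $v_j$ for all $j<i$.

By homogeneity, either every $A_i$ contains all the earlier vertices of the sequence, or
no $A_i$ contains any. In the first case, for $1<i<N$, the set $V\setminus A_i$ is
connected and contains $r$ and $v_i$ but no other $v_j$. Then $N=O(1)$ by
Lemma~\ref{lem:anti}. The same argument applies to the sets $B_i$. So we may assume that
$v_j\in A_i$ exactly when $j>i$, and that $v_j\in B_i$ exactly when $j<i$.

For $1<i<N$, write $W:=W_{i-1,i}$ and $B:=B_{i+1}$, and let $X_i:=W\cap B$. This set
contains $Y$ and $v_i$ but no other $v_j$. Also $d(X_i)\le k+2$ by \eqref{eq:sub}. We
claim that $K[X_i]$ is connected. Otherwise $2k\le d(X_i)$, so $k=2$, and $X_i$ has two
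components with two boundary edges each. One of them contains $Y$, as $K[Y]$ is connected.
Moreover, \eqref{eq:sub} forces $d(W\cup B)=2$ and $d(W\setminus B,B\setminus W)=0$. So
every edge of $\delta(W)$ crosses $W\cup B$ or a component of $X_i$, and therefore lies in
a $2$-edge cut of $K/Y$. This is impossible because $W$ is a screen.

Applying Lemma~\ref{lem:anti} to the sets $X_i$ now gives $N=O(1)$.
\end{proof}

We now return to the state space. For an edge $f=uv$, let $\Omega_{f,u}$ be the set of
$S\in\Omega$ such that $f\in R(S)$ and the top set $Y:=Y_{E\setminus S}(f,u)$ exists. For
such an $S$, the graph $K:=E\setminus(S+f)$ is $k$-edge-connected, $d_K(Y)=k$, and $v$ is
exposed by the maximality of $Y$. A \emph{companion} of $(f,u)$ at $S$ is an edge $h\in S$
that crosses $Y$ and whose end not in $Y$ is visible from $v$ with respect to $(K,Y)$. Let
\[
 \rho(S,f,u):=1+\text{the number of companions of $(f,u)$ at $S$}.
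\]

\begin{corollary}\label{cor:few}
Fix $T\in\Omega$, $Y\subseteq V-r$, and $t\ge1$. At most $2\alpha t$ edges $f\in T$ have
an end $u$ such that $Y_{E\setminus(T-f)}(f,u)=Y$ and $\rho(T-f,f,u)\le t$.
\end{corollary}

\begin{proof}
For all these edges, visibility refers to the same pair $(E\setminus T,Y)$, and their ends
not in $Y$ are exposed. Join two of them if one is a companion of the other. The resulting
graph has average degree at most $2(t-1)$, and by Lemma~\ref{lem:ramsey} it has no
independent set of size $\alpha$. The bound follows from Tur\'an's theorem.
\end{proof}

\subsection{Two weighted inequalities}\label{sec:weighted}

The first inequality comes from repairing a companion.

\begin{lemma}\label{lem:repair}
For every edge $f$ and each end $u$ of $f$,
\[
 \sum_{S\in\Omega_{f,u}}\mu(S)\,\rho(S,f,u)\,g_f(S)^2=O(\cE_f+\cD_f).
\]
\end{lemma}

\begin{proof}
Let $f=uv$, let $h$ be a companion of $(f,u)$ at $S$, and put $T:=S-h$. Then
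\[
 \mu(S)g_f(S)^2\le
 2\mu(T)\lambda_h\bigl(g_f(T+h)-g_f(T)\bigr)^2+2\mu(T)\lambda_h\,g_f(T)^2 .
\]
Sum this over all pairs $(S,h)$. The first terms add up to at most $2\cD_f$. For fixed
$T$, the edge $h$ is a candidate in Lemma~\ref{lem:recover} for $J=E\setminus(T+f)$ and
$u,v$. So there are $O(1)$ choices of $h$, and the second terms add up to $O(\cE_f)$. The
summand $1$ in the definition of $\rho$ contributes at most $\cE_f$.
\end{proof}

The second inequality comes from letting another child of the same parent fail. We only
use children inside the top set of $f$, since their failure does not change $\rho$.

\begin{definition}\label{def:sibling}
Let $S\in\Omega_{f,u}$, $H:=E\setminus S$, and $Y:=Y_H(f,u)$. An edge $f'\in R(S)$ is a
\emph{lower sibling} of $(f,u)$ at $S$ if it is inside $Y$, does not conflict with $f$,
and has a top set $Y'=Y_H(f',u')$ such that:
\begin{itemize}
\item some edge $xy\in R(S)$ has $x\in Y\cap Y'$ and $y\notin Y\cup Y'$;
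\item $\rho(S,f',u')\le2\rho(S,f,u)$.
\end{itemize}
Let $\sigma(S,f,u)$ be the sum of $\lambda_{f'}$ over all lower siblings $f'$. Set
$\sigma(S,f,u):=0$ if $S\notin\Omega_{f,u}$.
\end{definition}

\begin{lemma}\label{lem:fail}
For every edge $f$ and each end $u$ of $f$,
\[
 \sum_{S\in\Omega_{f,u}}\mu(S)\,\sigma(S,f,u)\,g_f(S)^2=O(\cE_f+\cD_f).
\]
\end{lemma}

\begin{proof}
Let $f'$ be a lower sibling at $S$, with the notation of Definition~\ref{def:sibling}, and
put $T:=S+f'$. Since $f$ and $f'$ do not conflict, $f\in R(T)$. Deleting $f'$ does not
change $d(Z)$ for any $Z\supseteq Y$. Hence $T\in\Omega_{f,u}$, with the same top set $Y$.
Contracting $Y$ gives the same graph at $S$ and at $T$, and the same failed edges cross
$Y$. So $\rho(T,f,u)=\rho(S,f,u)$. We have
\[
 \mu(S)\lambda_{f'}\,g_f(S)^2\le
 2\mu(S)\lambda_{f'}\bigl(g_f(S+f')-g_f(S)\bigr)^2+2\mu(T)g_f(T)^2 .
\]
Summed over all pairs $(S,f')$, the first terms give at most $2\cD_f$. By
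Lemma~\ref{lem:repair}, it remains to show that each $T$ arises from $O(\rho(T,f,u))$
pairs.

The state $T$ determines $Y$. The edge $xy$ lies in $\delta_{E\setminus T}(Y)$, so there
are at most $k+1$ choices for it. We claim that $T$ and $xy$ determine $Y'$. Consider the
sets $X$ with $x\in X$, $y,r\notin X$, and $d_{E\setminus T}(X)=k$. They include $Y'$, and
by \eqref{eq:sub} they are closed under union. Let $X^*$ be the largest. As $xy$ is
removable in $H=(E\setminus T)+f'$, the edge $f'$ must cross $X^*$. Thus
$d_H(X^*)=k+1$, and the maximality of the top set $Y'$ gives $Y'=X^*$.

Finally, given $T$ and $Y'$, Corollary~\ref{cor:few} leaves at most $4\alpha\rho(T,f,u)$
choices for $f'$.
\end{proof}

\subsection{The spectral gap}\label{sec:gap}

We now bound $Q(S)$ in terms of $\sigma$. This is the only step that loses logarithmic
factors.

\begin{lemma}\label{lem:local}
For every $S\in\Omega$,
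\[
 Q(S)\ge-\frac14\sum_{f\in R(S)}\lambda_fg_f(S)^2
 -O(\lmax\log^2m)\sum_{f\in R(S)}\ \sum_{u\in f}
 \bigl(1+\sigma(S,f,u)\bigr)\lambda_fg_f(S)^2 .
\]
\end{lemma}

\begin{proof}
We work in $H=E\setminus S$ and omit $S$ from the notation. Let $a_f:=\lambda_fg_f$ and
$a(F):=\sum_{f\in F}a_f$. Note that $a_f^2\le\lmax\lambda_fg_f^2$. Let $\Ch(e)$ be the set
of children of $e$ that are not in its block. By Lemma~\ref{lem:blocks}(b), this is a
union of blocks. We have
\begin{equation}\label{eq:decomp}
 Q\ge\sum_{\text{blocks }B}a(B)^2+2\sum_ea_e\,a(\Ch(e))-O(1)\sum_ea_e^2 .
\end{equation}
Indeed, the first two sums count each pair $e\approx f$ exactly once, with two exceptions.
They miss the pairs in Lemma~\ref{lem:blocks}(c), and they count twice a pair from
different blocks whose members are parents of each other. Every edge is in $O(1)$ such
pairs.

Fix $e$. For each $f\in\Ch(e)$, choose an end $u_f$ such that $e$ crosses
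$Y_f:=Y_H(f,u_f)$. The \emph{type} of $f$ is the triple $(x,j,i)$, where $x$ is the end of
$e$ in $Y_f$, and
\[
 j=\lfloor\log_2\rho(f,u_f)\rfloor,\qquad
 i=\lfloor\log_2(1+\sigma(f,u_f))\rfloor .
\]
As $\rho$ and $\sigma$ are at most $m$, there are at most $\tau=O(\log^2m)$ types.

Let $F\neq\emptyset$ be the set of edges of one type $(x,j,i)$. We claim that some block
$B_F\subseteq\Ch(e)$ satisfies
\begin{equation}\label{eq:light}
 \lambda(F\setminus B_F)=O(2^i).
\end{equation}
Suppose that distinct $f,f'\in F$ do not conflict. Then neither crosses the top set of the
other. Since $e$ crosses $Y_f\cap Y_{f'}$, equation \eqref{eq:sub} gives
$d(Y_f\cup Y_{f'})\le k+1$, so $f$ and $f'$ cannot both cross this union. Hence one of
them, say $f'$, is inside the top set of the other. As they have the same type, $f'$ is a
lower sibling of $(f,u_f)$.

It follows that the sum of $\lambda_f\lambda_{f'}$ over non-conflicting pairs in $F$ is
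$O(2^i)\lambda(F)$. By Lemma~\ref{lem:blocks}(c) and the bound on the number of parents,
the sum over conflicting pairs from different blocks is $O(\lmax)\lambda(F)$. Writing
$B(f)$ for the block of $f$, we get
\[
 \sum_{f\in F}\lambda_f\,\lambda\bigl(F\setminus B(f)\bigr)=O(2^i)\lambda(F),
\]
and \eqref{eq:light} follows by averaging.

Call the blocks $B_F$ \emph{heavy} for $e$. There are at most $\tau$ of them. We absorb
the heavy blocks by completing the square. For a block $B$, let $s_B$ be the sum of $a_e$
over the at most $2k$ edges $e$ for which $B$ is heavy. Then
\begin{equation}\label{eq:heavy}
 \sum_B\bigl(a(B)^2+2s_B\,a(B)\bigr)\ge-\sum_Bs_B^2\ge-2k\tau\sum_ea_e^2 .
\end{equation}

Let $b_e$ be the sum of $a_f$ over the edges $f\in\Ch(e)$ whose block is not heavy for
$e$. By Cauchy--Schwarz, first over the types and then within each type, and by
\eqref{eq:light},
\[
 b_e^2\le\tau\sum_F\lambda(F\setminus B_F)\sum_{f\in F}\lambda_fg_f^2
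 \le O(\tau)\sum_{f\in\Ch(e)}\bigl(1+\sigma(f,u_f)\bigr)\lambda_fg_f^2 .
\]
Now $2a_eb_e\ge-\frac14\lambda_eg_e^2-4\lmax b_e^2$, and each $f$ lies in $\Ch(e)$ for at
most $2k$ edges $e$. Therefore
\begin{equation}\label{eq:rest}
 2\sum_ea_eb_e\ge-\frac14\sum_e\lambda_eg_e^2
 -O(\tau\lmax)\sum_f\sum_{u\in f}\bigl(1+\sigma(f,u)\bigr)\lambda_fg_f^2 .
\end{equation}
The left-hand sides of \eqref{eq:heavy} and \eqref{eq:rest} add up to the first two sums
in \eqref{eq:decomp}, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:gap}
If $c_k$ is small enough and $p_{\max}\le c_k/\log^2m$, then the spectral gap of $P$ is at
least $1/(2m)$.
\end{proposition}

\begin{proof}
Average Lemma~\ref{lem:local} over $\mu$ and apply Lemma~\ref{lem:fail}. By
Lemma~\ref{lem:bochner},
\[
 \|L\varphi\|_\mu^2\ge\frac34\,\cE+\cD-O(\lmax\log^2m)(\cE+\cD).
\]
Since $\lmax\le2p_{\max}$, this is at least $\cE/2$ for small $c_k$. If $\varphi$ is an
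eigenfunction of $-L$ in $L^2(\mu)$ with eigenvalue $\gamma>0$, we get
$\gamma^2\ge\gamma/2$. So $\gamma\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run $P$ from $\emptyset$ for $t=\lceil m^2+2m\ln(1/\eps)\rceil$ steps. The operator
$-L$ is a sum of $m$ self-adjoint operators, one for each edge $e$, with eigenvalues in
$\{0,1+\lambda_e\}$. So all eigenvalues of $P$ are at least $-\lmax\ge-1/2$. Also
$\mu(\emptyset)\ge\prod_e(1+\lambda_e)^{-1}\ge\exp(-m)$. By Proposition~\ref{prop:gap},
the total variation distance to $\mu$ after $t$ steps is at most
\[
 \mu(\emptyset)^{-1/2}\Bigl(1-\frac1{2m}\Bigr)^t\le\eps .
\]

It remains to implement the acceptance test. An edge $e\notin S$ belongs to $R(S)$ exactly
when its ends are joined by $k$ edge-disjoint paths in $E\setminus(S+e)$. For $k=1$, Chen,
Guo, Zhang, and Zou \cite{CGZZ24} perform the rejection test of their sampler with a
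dynamic connectivity structure. We do the same with the structure of Jin and Sun
\cite[Theorem 1.1]{JS21}, after subdividing the edges to make the graph simple. For fixed
$k$, it has preprocessing time $m^{1+o(1)}$. It inserts an edge, deletes an edge, or
decides whether two vertices are $k$-edge-connected in worst-case time $m^{o(1)}$. Each
step uses $O(1)$ such operations, which gives the claimed running time.
\end{proof}

\section{Hardness for larger failure probabilities}\label{sec:hard}

We reduce from three-dimensional matching. An instance consists of disjoint sets $W,X,Y$
of size $q$ and a set of $t$ triples in $W\times X\times Y$. Petrank \cite{Pet94} showed
that, for some constant $\eta>0$, it is NP-hard to distinguish instances with $q$ disjoint
triples from instances in which every family of disjoint triples has size at most
$(1-\eta)q$. This holds even if every element is in at most three triples, so that
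$t\le3q$. We may assume that every element is in at least one.

We first pass to tree augmentation, using the construction of Frederickson and J\'aJ\'a
\cite{FJ81}. Its gap version is due to Kortsarz, Krauthgamer, and Lee \cite{KKL04}, and we
repeat the argument. Take a tree in which the children of the root are the elements of
$W\cup X\cup Y$. For each triple $\theta=(w,x,y)$, attach two leaves $a_\theta,b_\theta$
to $w$, and create three \emph{links} $a_\theta b_\theta$, $xa_\theta$, and $yb_\theta$. A
link \emph{covers} the tree edges on the path between its ends, and a \emph{cover} is a
set of links that covers all tree edges. Each tree edge $j$ is covered by $n_j$ links,
where $1\le n_j\le6$.

\begin{lemma}\label{lem:cover}
If there are $q$ disjoint triples, then there is a cover of size $t+q$. If there is a
cover of size $t+q+s$, then there are at least $q-4s$ disjoint triples.
\end{lemma}

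\begin{proof}
For the first claim, use $xa_\theta$ and $yb_\theta$ for the $q$ disjoint triples, and
$a_\theta b_\theta$ for the others.

For the second, each of the $2t+2q$ leaves meets a link of the cover. Call a leaf
\emph{crowded} if it meets two or more. The links of the cover have at most $4s$ ends at
crowded leaves. For each $w\in W$, choose a link of the cover that covers the edge above
$w$, say $xa_\theta$ with $\theta=(w,x,y)$. (The case of $yb_\theta$ is symmetric.) If
$a_\theta$ is not crowded, then $a_\theta b_\theta$ is not in the cover, so $yb_\theta$
is. Discard $w$ if one of $a_\theta,x,y$ is crowded. Each discarded $w$ accounts for a
crowded end of a link of the cover that belongs to its own triple, so at most $4s$ are
discarded. The remaining chosen triples are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\lambda:=p/(1-p)$ and $\ell:=\max\{1,\lfloor k/12\rfloor\}\ge k/24$. For each link,
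attach a new \emph{private} leaf to one of its ends, and replace the link by $\ell$
parallel \emph{copies} joining the private leaf to the other end. Give each edge $j$ of
the enlarged tree the capacity
\[
 \kappa_j:=\begin{cases}
   k+(n_j-1)-\ell n_j & \text{if $j$ is an original tree edge},\\
   k+1-\ell & \text{if $j$ leads to a private leaf}.
 \end{cases}
\]
If $\ell=1$ then $\kappa_j\ge k-1$, and otherwise $\kappa_j\ge k-6\ell$. In both cases
$k/2\le\kappa_j\le k$. Replace $j$ by $\kappa_j$ new vertices, each joined to one end of
$j$ by a single edge and to the other end by $k-1$ edges. The resulting graph $G$ has
$m=O(k^2q)$ edges.

The new vertices have degree $k$, so a set $S\in\Omega$ can contain only copies of links.
Conversely, let $S$ be any set of copies, and consider the cuts of $E\setminus S$. A cut
that does not separate the tree vertices has at least $k$ edges. For a given bipartition
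of the tree vertices, the best placement of the new vertices contributes exactly
$\kappa_j$ for each tree edge $j$ that is cut. If two or more tree edges are cut, the
total is already at least $k$. So only bipartitions that cut a single tree edge $j$
matter.

When $j$ leads to a private leaf, the resulting condition is that at most one copy of that
link fails. When $j$ is original, it is that at most $n_j-1$ copies of the links covering
$j$ fail. Therefore $S\in\Omega$ exactly when each link loses at most one copy and the
links that lose none form a cover. Hence
\[
 \Phi:=\frac{\Rel_k(G,\bp)}{(1-p)^m}=\sum_{\text{covers }F}(\ell\lambda)^{3t-|F|}.
\]

Let $C:=24\cdot2^{40/\eta}$, so that $\ell\lambda\ge2^{40/\eta}$. If there are $q$
disjoint triples, then $\Phi\ge(\ell\lambda)^{2t-q}$ by Lemma~\ref{lem:cover}. In the
other case, the same lemma shows that every cover has size at least $t+q+\eta q/4$, so
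\[
 \Phi\le2^{3t}(\ell\lambda)^{2t-q-\eta q/4}\le2^{-q}(\ell\lambda)^{2t-q}.
\]
An approximation within a factor of $2^{q/3}$ distinguishes the two cases, and
$q=\Omega(m/k^2)$. The last assertion of the theorem is the case $p=1/2$, in which $\Phi$
is the number of $k$-edge-connected spanning subgraphs.
\end{proof}

\end{document}
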